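\documentclass[preprint,prd,aps,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\bz}{\boldsymbol\zeta}
\begin{document}

\title{Second post-Newtonian gravitational radiation reaction
for $N$-body systems: Nonspinning bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational radiation reaction is known explicitly through 4.5PN order
for two compact bodies, but only through 3.5PN order for three or more.
We obtain the 4.5PN terms for any number of nonspinning bodies, on general
orbits and in an arbitrary frame. They follow from an algebraic Lagrangian
whose irreducible three-body coefficient is a rational function of the sides
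of a triangle. We also give the Hamiltonian to be added to the conservative
2PN ADM Hamiltonian, and derive the balance of energy and angular momentum.
We then prove that the balance method used for binaries cannot supply this
result. For three bodies there are time-odd forces that leave all ten
balance equations unchanged and are not gauge. Circular orbits, head-on
infall and a triple containing a tight pair provide checks.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Compact binaries that form in star clusters, galactic nuclei or hierarchical
triples interact with other bodies while they radiate. In general relativity
the force on a member of such a system is not a sum of two-body forces.
Its post-Newtonian (PN) expansion, including the part that describes
radiation damping, has to be worked out for $N$ bodies.

The leading damping force, at 2.5PN order, was expressed as the gradient of
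a reaction potential by Burke and Thorne \cite{BT}. Blanchet \cite{B93}
extended the potential to 3.5PN order. For binaries, Iyer and Will (IW)
\cite{IW} showed that the 2.5PN and 3.5PN forces are fixed, up to a choice of
coordinates, by the fluxes of energy and angular momentum. Gopakumar, Iyer
and Iyer (GII) \cite{GII} carried this balance method to 4.5PN order.
They found a twelve-parameter family of relative accelerations and
identified all twelve parameters with gauge freedom.

The two-body problem at this order has since been solved from first
principles. Leibovich, Pardo and Yang \cite{LPY} used effective field theory.
Blanchet, Faye and Trestini (BFT) \cite{BFT} used matched expansions in an
extended Burke--Thorne gauge. They showed that passing to the center-of-mass
frame introduces a nonlocal recoil term that GII had omitted. The force in
standard harmonic coordinates was obtained in Ref.~\cite{BFST}.

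Less is known for more than two bodies. The conservative 2PN dynamics has
recently been put in closed form for every $N$, both in
Arnowitt--Deser--Misner (ADM) coordinates \cite{HSB} and in harmonic
coordinates \cite{harm}. The dissipative $N$-body Hamiltonian, however, still
ends at the 3.5PN terms of Jaranowski and Sch\"afer \cite{JS,KFS}; see the
review \cite{SJ} and the concluding section of the second paper in
Ref.~\cite{HSB}.

Here we supply the next order. With $G=c=1$ and
$\epsilon\sim v^2\sim m/r$, we determine all terms of order
$\epsilon^{2.5}$, $\epsilon^{3.5}$ and $\epsilon^{4.5}$ beyond Newtonian
gravity in the equations of motion of $N$ nonspinning bodies. The results
are the Lagrangian (\ref{LRR})--(\ref{kappa}) and the Hamiltonian
(\ref{HRR}). We also show that the uniqueness found by IW and GII fails for
three bodies. Kuntz \cite{Kuntz} has noted that the fluxes give too few
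equations to evolve the orbital elements when $N>2$. That count leaves open
whether symmetry and the polynomial dependence on the masses required by GII
might still fix the force. We prove that they do not.

Several ingredients are due to others. The reaction potentials of a general
source are those of Refs.~\cite{B93,BFT}. That the reaction follows from an
action bilinear in the multipole moments is familiar from effective field
theory \cite{EFT,LPY}. The integral formulas for the 2PN moments are those of
Blanchet \cite{B95}, in the form used by Blanchet, Damour and Iyer (BDI)
\cite{BDI}. The cubic part of the quadrupole moment was treated for $N$
bodies in Appendix~B of BDI and by Will and Wiseman \cite{WW}. We rederive it
in a convenient form and claim no priority for its value. What is new is the
explicit $N$-body reactive dynamics at 4.5PN order and the nonuniqueness
result.

Section~\ref{sec:RR} derives the reactive Lagrangian.
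Section~\ref{sec:ham} gives its canonical form and the balance equations.
Section~\ref{sec:gauge} concerns the freedom left by the balance method.
Limiting cases are examined in Sec.~\ref{sec:cases}, and
Sec.~\ref{sec:concl} concludes. Two appendices contain the three-body
integral and the transformation to ADM coordinates.

\section{Reactive terms in the $N$-body equations of motion}
\label{sec:RR}

\subsection{The procedure}

Body $A$ has mass $m_A$, position $\by_A$ and velocity $\bv_A$. We write
$\by_A-\by_B=r_{AB}\bn_{AB}$ and $r_A=|\bx-\by_A|$, and set
\begin{equation}
U_A=\sum_{B\ne A}\frac{m_B}{r_{AB}},\qquad
\Phi_A=\sum_{B\ne A}\frac{m_BU_B}{r_{AB}} .
\end{equation}
The symbol $x^{ij\cdots}$ means $x^ix^j\cdots$, and a hat or angular brackets
on indices denote the symmetric trace-free part. On a field, a dot and a comma
denote partial time and space derivatives. A superscript $(k)$ denotes $k$
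time derivatives. The bodies are represented by delta functions with the
usual regularization of self-fields, as in Refs.~\cite{BDI,BFT}.

Our first input is the following result, which holds for a general PN source
(Secs.~II and III of BFT). Through 4.5PN order, and apart from the 4PN tail,
the near-zone field is obtained by iterating the harmonic-gauge field
equations with the time-symmetric Green function. Before iterating, one adds
to the linear part of $h^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}-\eta^{\mu\nu}$ the
regular linearized vacuum solution
\begin{equation}
(k^{00},k^{0i},k^{ij})=-4\,(\phi,\zeta_i,\chi_{ij}).
\end{equation}
Let $[n]$ label the relative PN order. The potentials, given in Eq.~(3.5) of
BFT, are the sums of
\begin{subequations}
\label{pots}
\begin{align}
\phi^{[0]}&=x^{ij}\cG_{ij},\qquad
\phi^{[1]}=\tfrac1{14}\bx^2x^{ij}\ddot\cG_{ij}+x^{ijk}\cG_{ijk},\\
\phi^{[2]}&=\tfrac1{504}\bx^4x^{ij}\cG^{(4)}_{ij}
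 +\tfrac1{18}\bx^2x^{ijk}\ddot\cG_{ijk}+x^{ijkl}\cG_{ijkl},\\
\zeta_i^{[0]}&=-\tfrac5{21}\hat x^{ijk}\dot\cG_{jk}
 +\tfrac14\varepsilon_{ijk}x^{jl}\cH_{kl},\\
\zeta_i^{[1]}&=-\tfrac5{378}\bx^2\hat x^{ijk}\cG^{(3)}_{jk}
 -\tfrac7{36}\hat x^{ijkl}\dot\cG_{jkl}
 +\tfrac1{56}\bx^2\varepsilon_{ijk}x^{jl}\ddot\cH_{kl}
 +\tfrac14\varepsilon_{ijk}x^{jlm}\cH_{klm},\\
\chi_{ij}^{[0]}&=\tfrac5{108}\hat x^{ijkl}\ddot\cG_{kl}
 -\tfrac5{56}\varepsilon_{kl(i}\hat x^{j)km}\dot\cH_{lm},
\end{align}
\end{subequations}
where
\begin{equation}
\label{GH}
\begin{gathered}
\cG_{ij}=-\tfrac15I^{(5)}_{ij},\qquad
\cG_{ijk}=\tfrac1{189}I^{(7)}_{ijk},\qquad
\cG_{ijkl}=-\tfrac1{9072}I^{(9)}_{ijkl},\\
\cH_{ij}=-\tfrac{16}{45}J^{(5)}_{ij},\qquad
\cH_{ijk}=\tfrac1{84}J^{(7)}_{ijk}.
\end{gathered}
\end{equation}
Here $I_L$ and $J_L$ are the mass and current source moments, with $L$ a
multi-index of length $\ell$. BFT use the canonical moments instead; the
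difference affects the motion only at 5PN order. The leading potentials,
labelled $[0]$, are harmonic polynomials and satisfy
\begin{equation}
\label{div}
\dot\phi+\zeta_{i,i}=0,\qquad \dot\zeta_i+\chi_{ij,j}=0,\qquad \chi_{ii}=0.
\end{equation}

We first regard $\cG_L(t)$ and $\cH_L(t)$ as arbitrary functions. The problem
is then a conservative one in an external field, and it has a Fokker action
(see Ref.~\cite{Fokker} for the regularized construction). Split the
gauge-fixed action as $S_2[h]+S_{\rm int}[h,y]$, where $S_2$ is the free
quadratic part. Define $S_F[y;k]$ as the value of
$S_2[u]+S_{\rm int}[k+u,y]$ at its time-symmetric stationary point in $u$.

Because $k$ solves the free equations, stationarity in $u$ is the full field
equation for $h=k+u$. Stationarity also implies that only the explicit
dependence on $y$ and $k$ contributes to first variations of $S_F$. Varying
$y$ therefore gives the equations of motion in the full metric. The term
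linear in $k$ is
\[
\int k\cdot\frac{\delta S_{\rm int}}{\delta h}
=-\int k\cdot\frac{\delta S_2}{\delta h},
\]
evaluated on the conservative field, for which
$\Box h^{\mu\nu}=16\pi\tau^{\mu\nu}$. Terms quadratic in $k$ begin at 5PN
order. The motion thus follows from $L_{\rm cons}+L_{\rm RR}$, where
$L_{\rm cons}$ is the 2PN harmonic-coordinate Lagrangian and
\begin{equation}
\label{pair}
L_{\rm RR}={\rm FP}\!\int d^3x\,
\bigl[(\tau^{00}+\tau^{ii})\phi-4\tau^{0i}\zeta_i+2\tau^{ij}\chi_{ij}\bigr].
\end{equation}
FP denotes the finite part at infinity and is understood from now on. The
values (\ref{GH}) are inserted after the variation.

We write $\doteq$ for equality up to total derivatives and terms proportional
to the conservative equations of motion. The latter terms can be removed by a
shift of the worldlines of the same order \cite{DS91}, so they affect only the
gauge. If all time derivatives in Eq.~(\ref{pair}) are moved off $\cG_L$ and
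$\cH_L$, their coefficients become the integrals that define the source
moments \cite{B98}. Hence
\begin{equation}
\label{GI}
L_{\rm RR}\doteq\sum_{\ell=2}^4\cG_LI_L+\sum_{\ell=2}^3\cH_LJ_L ,
\end{equation}
in agreement with the effective action of Ref.~\cite{LPY}, Eq.~(3.2).

Our second input is the 2PN form of these moments, Eqs.~(2.12) and (2.13) of
BDI. Inserted in Eq.~(\ref{GI}), they give
\begin{equation}
\label{start}
L_{\rm RR}\doteq\int d^3x\,
(\Sigma\phi-4\Sigma_i\zeta_i+2\Sigma_{ij}\chi_{ij}),
\end{equation}
with
\begin{subequations}
\label{Sig}
\begin{align}
\Sigma&=\sigma+4(\sigma_{ii}U-\sigma P_{ii})
 +\frac1\pi\Bigl[-P_{ij}U_{,ij}-2U_i\dot U_{,i}+2U_{j,i}U_{i,j}
 -\tfrac32\dot U^2-U\ddot U\Bigr],\\
\Sigma_i&=(1+4U)\sigma_i
 +\frac1\pi\Bigl[U_{,k}(U_{k,i}-U_{i,k})+\tfrac34\dot UU_{,i}\Bigr],\\
\Sigma_{ij}&=\sigma_{ij}+\frac1{4\pi}U_{,i}U_{,j}.
\end{align}
\end{subequations}
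The fields $U$, $U_i$, $U_{ij}$ and $\Phi$ are the Newtonian potentials of
$\sigma$, $\sigma_i$, $\sigma_{ij}$ and $\sigma U$. The remaining potential is
\begin{equation}
P_{ij}=U_{ij}-W_{ij}+\tfrac12\delta_{ij}W_{kk},\qquad
\Delta W_{ij}=U_{,i}U_{,j},\qquad W_{kk}=\tfrac12U^2-\Phi .
\end{equation}
At Newtonian order $U_{i,i}=-\dot U$ and $P_{ij,j}=-\dot U_i$. For point
masses, $\sigma$, $\sigma_i$ and $\sigma_{ij}$ are sums of
$\mu_A\delta(\bx-\by_A)$ weighted by $1+v_A^2$, $v_A^i$ and $v_A^{ij}$
respectively. By Eqs.~(2.19)--(2.21) of BDI,
\begin{subequations}
\label{mu}
\begin{align}
\mu_A&=m_A\bigl[1+\tfrac12v^2-V+\tfrac38v^4+\tfrac32Uv^2-4U_iv^i
 -2\Phi+\tfrac32U^2+4U_{ii}\bigr]_A,\\
V_A&=U_A-\Phi_A+\sum_{B\ne A}m_B
 \Bigl[\frac{3v_B^2}{2r_B}+\frac12\partial_t^2r_B\Bigr]_{\bx=\by_A}.
\end{align}
\end{subequations}

\subsection{The 2PN RR computation and results}

The terms of Eq.~(\ref{start}) with noncompact support are already of 4.5PN
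order. They involve only the leading potentials, and we omit the label $[0]$.

Integrations by parts in these terms leave nothing at infinity. A boundary
term would require an $|\bx|^{-3}$ contribution to the integrand with nonzero
angular average. For a polynomial times two multipole series, the
$|\bx|^{-3}$ contribution is odd under $\bx\to-\bx$. The only other
possibility comes from the $|\bx|^{-2}$ part of $W_{ij}$ that is quadratic in
the total mass. Its angular average is proportional to $\phi_{,ii}=0$.

Since $\zeta_i$ is harmonic, the term $-U_{,k}U_{i,k}/\pi$ in $\Sigma_i$ may
be replaced by $-2(U\sigma_i+U_i\sigma)$. For the other terms we use the
following identities, valid under $\int dt\,d^3x$:
\begin{subequations}
\begin{align}
-\phi P_{ij}U_{,ij}&\doteq-\phi_{,ij}UP_{ij}
  +(U\phi_{,i}-\phi U_{,i})\dot U_i,\\
(U\phi_{,i}-\phi U_{,i})\dot U_i&\doteq\phi\dot U^2-2\phi_{,i}U_i\dot U
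  -2\dot\phi_{,i}UU_i-\tfrac12\ddot\phi\,U^2,\\
\phi U_i\dot U_{,i}&\doteq\phi\dot U^2-\phi_{,i}U_i\dot U,\\
\phi U_{j,i}U_{i,j}&\doteq\phi\dot U^2+\phi_{,ij}U_iU_j-2\phi_{,i}U_i\dot U,\\
\phi\bigl(\tfrac32\dot U^2+U\ddot U\bigr)&\doteq
  \tfrac12\phi\dot U^2+\tfrac12\ddot\phi\,U^2,\\
\zeta_iU_{,k}U_{k,i}&\doteq\zeta_{i,k}U_kU_{,i}-\zeta_i\dot UU_{,i}
  -\dot\phi_{,i}UU_i-\tfrac12\ddot\phi\,U^2.
\end{align}
\end{subequations}
The noncompact part of the Lagrangian becomes
\begin{align}
\label{Lnc}
\frac1\pi\int d^3x\Bigl\{&\phi_{,ij}UW_{ij}\nonumber\\
&+\phi_{,ij}(2U_iU_j-UU_{ij})-4\phi_{,i}U_i\dot U+2\dot\phi_{,i}UU_i
 +\ddot\phi\,U^2-4\zeta_{i,j}U_jU_{,i}\nonumber\\
&+\tfrac12\bigl(\phi\dot U^2+2\zeta_i\dot UU_{,i}
 +\chi_{ij}U_{,i}U_{,j}\bigr)\Bigr\}.
\end{align}
Only the first line is cubic in the masses. Its coefficient $\phi_{,ij}$ is
independent of $\bx$, and the integral is evaluated in Appendix~\ref{app:W}.

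The other two lines are sums over ordered pairs $A\ne B$; the self-terms
vanish on regularization. For a given pair put $r=r_{AB}$, $\bn=\bn_{AB}$ and
$(nv)=\bn\cdot\bv$, and define
\begin{equation}
\label{avg}
\Pi^{ij}=\frac{\delta^{ij}-n^{ij}}r,\qquad
\langle f\rangle=\int_0^1d\alpha\,f\Big|_{\bx=\alpha\by_A+\beta\by_B},
\qquad\beta=1-\alpha .
\end{equation}
For every harmonic polynomial $f$ one has \cite{DI,BDI}
\begin{equation}
\int\frac{f\,d^3x}{r_Ar_B}=-2\pi r\langle f\rangle .
\end{equation}
Derivatives of $1/r_A$ and $1/r_B$ are converted to derivatives
$\partial_A$, $\partial_B$ with respect to $\by_A$, $\by_B$, for which
\begin{subequations}
\begin{align}
\partial_A^i\bigl(r\langle f\rangle\bigr)
 &=\langle n^if+\alpha rf_{,i}\rangle,\\
\partial_A^i\partial_B^j\bigl(r\langle f\rangle\bigr)
 &=\langle-\Pi^{ij}f+\beta n^if_{,j}-\alpha n^jf_{,i}
   +\alpha\beta rf_{,ij}\rangle .
\end{align}
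\end{subequations}
Using Eq.~(\ref{div}), the second line of Eq.~(\ref{Lnc}) contributes
$m_Am_B$ times
\begin{equation}
\label{line2}
\bigl\langle2rv_B^{ij}\phi_{,ij}
+8v_B^j\bigl[(nv_A)\phi_{,j}-n^i\zeta_{i,j}\bigr]
+(8\alpha-4)rv_B^j\dot\phi_{,j}-2r\ddot\phi\bigr\rangle .
\end{equation}
In the third line we combine terms related by $A\leftrightarrow B$. It then
contributes $m_Am_B$ times
\begin{align}
\label{line3}
\Bigl\langle&\Pi^{ij}v_B^j(v_A^i\phi-2\zeta_i)-\frac{n^{ij}\chi_{ij}}r
-2\beta v_B^j\bigl[(nv_A)\phi_{,j}-n^i\zeta_{i,j}\bigr]
+2\alpha(nv_B)\dot\phi\nonumber\\
&+(\beta-\alpha)n^i\dot\zeta_i
-\alpha\beta r\bigl(v_A^iv_B^j\phi_{,ij}+2v_B^j\dot\phi_{,j}+\ddot\phi\bigr)
\Bigr\rangle .
\end{align}

By Eq.~(\ref{mu}), the terms with compact support add up to
\begin{align}
\label{Lcomp}
\sum_Am_A\Bigl\{&\bigl(1+\tfrac32v^2-V+\tfrac78v^4+\tfrac92Uv^2-4U_iv^i
 +\tfrac12U^2\bigr)\phi\nonumber\\
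&-4\bigl[(1+\tfrac12v^2+U)v^i-2U_i\bigr]\zeta_i+2v^{ij}\chi_{ij}\Bigr\}_A ,
\end{align}
where the full potentials (\ref{pots}) are kept to the required order. The
acceleration contained in $V_A$ is removed by
\begin{equation}
\bigl(\phi\,\partial_t^2r_B\bigr)_A\doteq
(nv_B)\bigl(\dot\phi+v_A^i\phi_{,i}\bigr)_A+\phi_A\Pi^{ij}v_A^iv_B^j .
\end{equation}

Adding Eqs.~(\ref{line2}), (\ref{line3}), (\ref{Lcomp}) and (\ref{Wres}), we
arrive at our main result:
\begin{subequations}
\label{LRR}
\begin{align}
L_{\rm RR}&=L_{2.5}+L_{3.5}+L^{\rm I}_{4.5}+L^{\rm II}_{4.5}
  +L^{\rm III}_{4.5},\\
L_{2.5}&=\sum_Am_A\phi_A,\\
L_{3.5}&=\sum_Am_A\bigl[\phi^{[1]}+(\tfrac32v_A^2-U_A)\phi
  -4\bv_A\cdot\bz\bigr]_A,\\
L^{\rm I}_{4.5}&=\sum_Am_A\bigl[\phi^{[2]}+(\tfrac32v_A^2-U_A)\phi^{[1]}
  -4\bv_A\cdot\bz^{[1]}\nonumber\\
 &\qquad\qquad+\tfrac78v_A^4\phi-2v_A^2\,\bv_A\cdot\bz
  +2v_A^{ij}\chi_{ij}\bigr]_A,\\
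L^{\rm II}_{4.5}&=\sum_A\sum_{B\ne A}m_Am_B\,K_{AB},\\
L^{\rm III}_{4.5}&=\sum_Am_A\bigl(\tfrac12U_A^2+\Phi_A\bigr)\phi_A
 \nonumber\\
&\quad-\phi_{,ij}\sum_A\sum_{B\ne A}m_Am_B\,n_{AB}^{ij}
 \Bigl(\tfrac32m_A+\tfrac13\sum_{C\ne A,B}m_C\,\kappa_{AB|C}\Bigr).
\end{align}
\end{subequations}
Unlabelled potentials are the leading ones, and a subscript $A$ means
evaluation at $\by_A$. The pair function is
\begin{align}
\label{KAB}
K_{AB}={}&\frac{\phi_A}{2r}
 \bigl[9v_A^2-9\bv_A\cdot\bv_B-3v_B^2+(nv_A)(nv_B)\bigr]\nonumber\\
&-\tfrac12(nv_B)\bigl(\dot\phi+v_A^i\phi_{,i}\bigr)_A
 -\frac4r(\bv_A-2\bv_B)\cdot\bz_A\nonumber\\
&+\Bigl\langle\Pi^{ij}v_B^j(v_A^i\phi-2\zeta_i)-\frac{n^{ij}\chi_{ij}}r
 +(6+2\alpha)v_B^j\bigl[(nv_A)\phi_{,j}-n^i\zeta_{i,j}\bigr]\nonumber\\
&\qquad+2\alpha(nv_B)\dot\phi+(1-2\alpha)n^i\dot\zeta_i
 +r\bigl(2v_B^i-\tfrac16v_A^i\bigr)v_B^j\phi_{,ij}\nonumber\\
&\qquad+r(2\alpha^2+6\alpha-4)v_B^j\dot\phi_{,j}
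 -r(2+\alpha-\alpha^2)\ddot\phi\Bigr\rangle .
\end{align}
The expression in angular brackets is a polynomial of degree at most four in
$\alpha$, so the average amounts to the replacement $\alpha^k\to1/(k+1)$.
With $a=r_{BC}$, $b=r_{CA}$, $c=r_{AB}$ and $s=a+b+c$, the three-body
coefficient is
\begin{equation}
\label{kappa}
\kappa_{AB|C}=\frac{2(a+b)}c-\frac cs-\frac{2ab}{cs}-\frac{2ab}{s^2}
+\frac{c^2}{s^2}\Bigl(\frac{s-2b}a+\frac{s-2a}b\Bigr).
\end{equation}
It equals 3 for an equilateral triangle.

The same Lagrangian supplies the moments needed in Eq.~(\ref{GH}). Let
$Q_{L,k}$ be the symmetric trace-free coefficient of $\cG_L^{(k)}$ in
Eq.~(\ref{LRR}), and let $D$ be the time derivative along the conservative
2PN motion. Equation~(\ref{GI}) holds for arbitrary $\cG_L(t)$, so
\begin{equation}
\label{moments}
I_L=\sum_k(-D)^kQ_{L,k}.
\end{equation}
The moments $J_L$ follow in the same way from the coefficients of
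$\cH_L^{(k)}$. This gives $I_{ij}$ to 2PN accuracy, $I_{ijk}$ and $J_{ij}$ to
1PN accuracy, and the other two moments at Newtonian order, as required.
The derivatives in Eq.~(\ref{GH}) are likewise taken with $D$.

The equations of motion are therefore closed and local in time. They hold in
an arbitrary frame. The nonlocal term found by BFT arises only if one imposes
a center-of-mass condition.

\section{Canonical form and balance equations}
\label{sec:ham}

Let $H_0(x,p)$ be the conservative ADM Hamiltonian through 2PN order
\cite{HSB}. The harmonic and ADM positions are related by
$\by_A=\bx_A+\boldsymbol\delta_A$. Appendix~\ref{app:ADM} shows that
\begin{align}
\label{delta}
\boldsymbol\delta_A=\sum_{B\ne A}m_B\Bigl\{&\bn\Bigl[\tfrac58v_B^2
 -\tfrac18(nv_B)^2+\frac{m_B}{4r}-\frac{U_B}4
 +\sum_{C\ne B}\frac{m_C}{2s_{ABC}}\Bigr]\nonumber\\
&+(nv_B)\bigl(\tfrac12\bv_A-\tfrac74\bv_B\bigr)
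 +\frac r8\bigl[15\,\mathbf a_B-(na_B)\bn\bigr]\Bigr\}.
\end{align}
Here $\mathbf a_B$ is the Newtonian acceleration, $s_{ABC}$ is the perimeter
of the triangle, and $s_{ABA}=2r_{AB}$. The 1PN Hamiltonian gives
$\bv_A=\bp_A/m_A+\mathbf w_A$, where
\begin{equation}
\mathbf w_A=-\Bigl(\frac{p_A^2}{2m_A^2}+3U_A\Bigr)\frac{\bp_A}{m_A}
+\sum_{B\ne A}\frac{7\bp_B+(np_B)\bn}{2r}.
\end{equation}

To first order, a perturbation of the Lagrangian changes the Hamiltonian by
its negative. The shift $\boldsymbol\delta_A$ matters only in $L_{2.5}$, and
$\mathbf w_A$ matters only in $L_{3.5}$. The dynamics is therefore generated
by $H_0+H_{\rm RR}$, with
\begin{equation}
\label{HRR}
H_{\rm RR}=-L_{\rm RR}(x,p/m,t)
-\sum_A\bigl[m_A\boldsymbol\delta_A\cdot\nabla\phi
+\mathbf w_A\cdot(3\phi\,\bp_A-4m_A\bz)\bigr]_A .
\end{equation}
Hamilton's equations are formed at fixed $\cG_L(t)$ and $\cH_L(t)$. In these
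variables, $Q_{L,k}$ in Eq.~(\ref{moments}) is read off from $-H_{\rm RR}$,
and $D=\{\,\cdot\,,H_0\}$.

To obtain the balance equations, note that $-H_{\rm RR}$ differs from the
right side of Eq.~(\ref{GI}) by $(\partial_t+D)\Lambda$. The function
$\Lambda$ is the sum of
$(-1)^j\cG_L^{(k-1-j)}D^jQ_{L,k}$ over $0\le j<k$ and over all moments,
together with the corresponding current terms. A canonical transformation
generated by $\Lambda$ removes this difference.

In the new variables, the rates of change of $H_0$ and of
$\mathbf J=\sum_A\bx_A\times\bp_A$ are their Poisson brackets with
$-\sum(\cG_LI_L+\cH_LJ_L)$. Since $H_0$ generates $D$ and $\mathbf J$
generates rotations,
\begin{subequations}
\begin{align}
\frac{dH_0}{dt}&=\sum_\ell\bigl(\cG_LI_L^{(1)}+\cH_LJ_L^{(1)}\bigr),\\
\frac{dJ_i}{dt}&=\sum_\ell\ell\,\varepsilon_{ijk}
 \bigl(I_{jL-1}\cG_{kL-1}+J_{jL-1}\cH_{kL-1}\bigr).
\end{align}
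\end{subequations}
Insert Eq.~(\ref{GH}), integrate each term by parts $\ell$ times, and absorb
the total derivatives into $E^*$ and $\mathbf J^*$. The result, for every
$N$, is
\begin{subequations}
\begin{align}
\frac{dE^*}{dt}={}&-\tfrac15I^{(3)}_{ij}I^{(3)}_{ij}
 -\tfrac1{189}I^{(4)}_{ijk}I^{(4)}_{ijk}
 -\tfrac{16}{45}J^{(3)}_{ij}J^{(3)}_{ij}
 -\tfrac1{9072}I^{(5)}_{ijkl}I^{(5)}_{ijkl}
 -\tfrac1{84}J^{(4)}_{ijk}J^{(4)}_{ijk},\\
\frac{dJ^*_i}{dt}={}&-\varepsilon_{ijk}\bigl[
 \tfrac25I^{(2)}_{jl}I^{(3)}_{kl}+\tfrac1{63}I^{(3)}_{jlm}I^{(4)}_{klm}
 +\tfrac{32}{45}J^{(2)}_{jl}J^{(3)}_{kl}\nonumber\\
&\qquad\quad+\tfrac1{2268}I^{(4)}_{jlmn}I^{(5)}_{klmn}
 +\tfrac1{28}J^{(3)}_{jlm}J^{(4)}_{klm}\bigr].
\end{align}
\end{subequations}
The right sides are minus the instantaneous 2PN far-zone fluxes. For $N=2$
these are the fluxes from which GII start.

\section{Arbitrariness in the balance method and gauge choice}
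\label{sec:gauge}

For two bodies, solutions of the balance equations that first differ at a
given order are related by a worldline shift of that order \cite{IW,GII}.
We now show that this is false for three bodies, even if the balance of
linear momentum and of the center of mass is imposed as well.

For $n=1,2,3$ and a constant $\lambda$, consider
\begin{equation}
\label{DL}
\Delta L_n=\lambda\sum_{A,B,C\ \rm distinct}m_Am_B^{\,n+1}m_C\,
\frac{\dot r_{AB}}{r_{AB}^{\,n+1}\,r_{AC}} .
\end{equation}
These terms are of 2.5PN, 3.5PN and 4.5PN order respectively. The resulting
forces are odd in the velocities, polynomial in the masses and nonlinear in
Newton's constant, as GII require. They are also Galilean invariant and
symmetric under relabelling of the bodies, and they vanish for $N=2$.

Label the pairs by $e$ and write $\Delta L_n=\sum_e\theta_e\dot r_e$, where
$\theta_e$ depends only on the distances. The force on body $A$ is
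\begin{equation}
\mathbf f_A=\sum_{e,e'}
\Bigl(\frac{\partial\theta_{e'}}{\partial r_e}
-\frac{\partial\theta_e}{\partial r_{e'}}\Bigr)
\dot r_{e'}\,\frac{\partial r_e}{\partial\by_A}.
\end{equation}
The distances are invariant under translations and rotations, and the
bracket is antisymmetric. Therefore
\begin{equation}
\sum_A\mathbf f_A=0,\qquad\sum_A\by_A\times\mathbf f_A=0,\qquad
\sum_A\bv_A\cdot\mathbf f_A=0 .
\end{equation}
Adding $\mathbf f_A$ changes none of the ten balance equations at its order.
It remains to prove that $\mathbf f_A$ is not gauge. We allow any shift
$\delta\by_A$ of the same order that is a smooth, rotationally covariant
function of the positions and velocities away from collisions.

Take $N=3$ and consider Lagrange's equilateral solution with angular velocity
$\Omega$. In the corotating frame it is a zero $z_0$ of the Newtonian vector
field $\mathcal X$ on phase space. The added force defines a vector field
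$\mathcal Z$, which also vanishes at $z_0$ because all $\dot r_e$ vanish
there.

Suppose that the force were gauge. Then $\mathcal Z=[\mathcal X,\mathcal Y]$
for the vector field $\mathcal Y$ induced by the shift. Evaluating this
relation at $z_0$ shows that $\mathcal Y(z_0)$ lies in the kernel of the
linearization of $\mathcal X$. That kernel corresponds to the null directions
of the Hessian of the effective potential.

For displacements in the orbital plane, the effective potential is minus
\[
\tfrac12M\Omega^2\by_{\rm cm}^2+\sum_{A<B}m_Am_B
\Bigl(\frac{\Omega^2r_{AB}^2}{2M}+\frac1{r_{AB}}\Bigr),
\]
where $M$ is the total mass. Each term has a nondegenerate minimum, so the
only null direction is a rigid rotation. For displacements $z_A$ normal to
the plane, the quadratic part is proportional to
$\sum m_Am_B(z_A-z_B)^2$, so the only null direction is a common
translation.

Both null directions are symmetries of $\mathcal X$. To first order, the
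linearizations of $\mathcal X+\mathcal Z$ and $\mathcal X$ at $z_0$ would
thus be similar matrices. In particular, a gauge force cannot shift a simple
libration frequency at fixed $\Omega$.

We now compute that shift. The accelerations are smooth in $m_3$ at $m_3=0$,
where the linearized equations become block triangular. The block of bodies 1
and 2, and the normal motion of body 3, have only the eigenvalues $0$ and
$\pm i\Omega$. In the block for the planar motion of body 3, $r_{12}=R$ is
constant. Equation~(\ref{DL}) then adds to its Lagrangian per unit mass
\begin{equation}
\lambda m_1m_2\Bigl(\frac{m_1^n\,\dot r_{31}}{r_{31}^{\,n+1}r_{32}}
+\frac{m_2^n\,\dot r_{32}}{r_{32}^{\,n+1}r_{31}}\Bigr).
\end{equation}
At the equilateral points this changes the Coriolis coefficient from
$2\Omega$ to $2\Omega+\varpi$, where
\begin{equation}
\varpi=\pm\frac{\sqrt3}2\,\lambda\,
\frac{m_1m_2\,(m_1^n-m_2^n)}{R^{\,n+3}} .
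\end{equation}
The two signs refer to the two equilateral points. With
$\eta=m_1m_2/(m_1+m_2)^2$, the libration frequencies satisfy
\begin{equation}
\omega^4-\bigl[(2\Omega+\varpi)^2-3\Omega^2\bigr]\omega^2
+\tfrac{27}4\eta\,\Omega^4=0 .
\end{equation}
For $0<\eta<1/27$ and $\varpi=0$, the two positive roots differ from each
other and from $0$ and $\Omega$. They are therefore simple eigenfrequencies
of the full system. The sum of their squares is shifted at first order by
$4\Omega\varpi\ne0$.

Simple eigenvalues depend smoothly on parameters, so the shift remains nonzero
for small $m_3>0$. This contradicts the assumption that $\mathbf f_A$ is
gauge. The conclusion extends to $N>3$ for any prescription that reduces to
the three-body one when the other masses vanish.

\section{Particular cases: circular orbits, head-on infall and a tight pair}
\label{sec:cases}

By Eq.~(\ref{GI}), the reactive dynamics is determined up to gauge by the
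moments. We test Eq.~(\ref{LRR}) by choosing convenient functions $\cG_{ij}$
and $\cH_{ij}$ and comparing with known two-body moments. For two bodies we
use $m=m_1+m_2$ and $\gamma=m/r$.

\subsection{Circular orbits}

Let $(\bn,\boldsymbol\lambda,\mathbf l)$ be the corotating triad, with
$r^2\omega^2=\gamma[1-(3-\eta)\gamma]$ to sufficient accuracy. The common 2PN
shift of the two positions does not contribute. Choose
\[
\cG_{ij}=(p+q)n^{ij}+(p-q)\lambda^{ij}-2p\,l^{ij}
\]
with constant $p$ and $q$. In units with $r=1$, on the line $\bx=\xi\bn$,
\begin{equation}
\begin{gathered}
\phi=(p+q)\xi^2-\tfrac27q\omega^2\xi^4+\tfrac2{63}q\omega^4\xi^6,\qquad
\bz=q\bigl(\tfrac4{21}\omega\xi^3-\tfrac8{189}\omega^3\xi^5\bigr)
\boldsymbol\lambda,\\
n^{ij}\chi_{ij}=-\tfrac4{63}q\omega^2\xi^4,\qquad
\lambda^{ij}\chi_{ij}=\tfrac1{27}q\omega^2\xi^4,\qquad
n^i\lambda^j\zeta^{[0]}_{i,j}=-\tfrac{16}{21}q\omega\xi^2 .
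\end{gathered}
\end{equation}
The Lagrangian is constant in time and equals
\begin{equation}
\label{circ}
\eta mr^2\Bigl\{p\bigl[1+\tfrac12(1-5\eta)\gamma+c_p\gamma^2\bigr]
+q\bigl[1-\tfrac1{42}(23-27\eta)\gamma+c_q\gamma^2\bigr]\Bigr\}.
\end{equation}
The contributions to the 2PN coefficients are
\begin{center}
\begin{tabular}{lcc}
\hline
 & $8\,c_p$ & $1512\,c_q$\\ \hline
$L_{2.5}+L_{3.5}+L^{\rm I}_{4.5}$\quad
 & $-29+85\eta-\eta^2$ & $-1105+2537\eta+1387\eta^2$\\
$L^{\rm II}_{4.5}$ & $68-172\eta-8\eta^2$ & $372-21372\eta-168\eta^2$\\
$L^{\rm III}_{4.5}$ & $-20-4\eta$ & $-3780-756\eta$\\ \hline
Total & $19-91\eta-9\eta^2$ & \quad$-4513-19591\eta+1219\eta^2$\\ \hline
\end{tabular}
\end{center}
The known quadrupole moment \cite{BDI,WW} is
$I_{ij}=\eta m(\mathcal A\,\hat x^{ij}+\mathcal B\,r^2\hat v^{ij})$, with
\begin{subequations}
\begin{align}
\mathcal A&=1-\tfrac1{42}(1+39\eta)\gamma
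 -\tfrac1{1512}(461+18395\eta+241\eta^2)\gamma^2,\\
\mathcal B&=\tfrac{11}{21}(1-3\eta)
 +\tfrac1{378}(1607-1681\eta+229\eta^2)\gamma .
\end{align}
\end{subequations}
The two brackets in Eq.~(\ref{circ}) should equal
$\mathcal A\pm\mathcal B\,r^2\omega^2$, and they do.

The choice $\cH_{ij}\propto n^{(i}l^{j)}$ tests the current quadrupole. Its
relative 1PN coefficient receives $\frac{11}{28}(1-2\eta)$ from
$L^{\rm I}_{4.5}$ and $2+\frac12\eta$ from $L^{\rm II}_{4.5}$. The sum is the
known value $\frac{67}{28}-\frac27\eta$ \cite{BDI}.

\subsection{Head-on infall}

Radial motion tests the terms containing $(nv_A)$ or $(nv_B)$. Put $r=z$ and
$g=n^{ij}\cG_{ij}$. On the axis $\bx=\xi\bn$,
\begin{equation}
\phi=g\xi^2+\frac{\ddot g\,\xi^4}{14}+\frac{g^{(4)}\xi^6}{504},\qquad
\bn\cdot\bz=-\frac{\dot g\,\xi^3}7-\frac{g^{(3)}\xi^5}{126},\qquad
n^{ij}\chi_{ij}=\frac{\ddot g\,\xi^4}{63}.
\end{equation}
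The pair term becomes
\begin{align}
L^{\rm II}_{4.5}=\eta m\gamma z^2\bigl[&
\bigl(\tfrac{17}2-21\eta-2\eta^2\bigr)\dot z^2g
-\bigl(\tfrac{46}{21}-\tfrac{157}{42}\eta+\tfrac87\eta^2\bigr)z\dot z\,\dot g
\nonumber\\
&-\bigl(\tfrac{88}{63}-\tfrac{38}9\eta+\tfrac2{63}\eta^2\bigr)z^2\ddot g\bigr].
\end{align}
In applying Eq.~(\ref{moments}) we need the 1PN acceleration,
\[
\ddot z=-\frac\gamma z
\bigl[1-(4+2\eta)\gamma-(3-\tfrac72\eta)\dot z^2\bigr],
\]
and the 1PN center-of-mass shift
$\frac12\eta z(\dot z^2-\gamma)(m_1-m_2)/m$ of both bodies. We find
\begin{align}
I_{ij}=\eta mz^2\hat n^{ij}\bigl[&1+\tfrac9{14}(1-3\eta)\dot z^2
-\tfrac17(5-8\eta)\gamma\nonumber\\
&+\tfrac1{168}(83-589\eta+1111\eta^2)\dot z^4
+d_1\gamma\dot z^2+d_2\gamma^2\bigr],
\end{align}
with the contributions
\begin{center}
\begin{tabular}{lcc}
\hline
 & $126\,d_1$ & $252\,d_2$\\ \hline
$L_{2.5}+L_{3.5}+L^{\rm I}_{4.5}$\quad
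 & $-119+685\eta-1207\eta^2$ & \quad$-229+470\eta+601\eta^2$\\
$L^{\rm II}_{4.5}$ & $567-396\eta+12\eta^2$ & $504-2250\eta-264\eta^2$\\
$L^{\rm III}_{4.5}$ & $0$ & $-630-126\eta$\\ \hline
Total & $448+289\eta-1195\eta^2$ & $-355-1906\eta+337\eta^2$\\ \hline
\end{tabular}
\end{center}
This is the radial limit of the known 2PN quadrupole moment for general
orbits \cite{WW,GI}.

\subsection{A triple containing a tight pair}

The coefficient $\kappa$ is invisible for $N=2$. To test it, let $A$ and $B$
form a binary with separation $c\,\be$, at a distance $R\gg c$ from $C$ in
the direction $\mathbf N$. By Eqs.~(\ref{Flim}), the $\kappa$ terms of
$L^{\rm III}_{4.5}$ reduce to
\begin{equation}
-m_Am_Bm_C\,\phi_{,ij}
\Bigl[\frac{2R}c\,e^{ij}+3N^{ij}+O(c/R)\Bigr].
\end{equation}
The second term combines with the two-body terms
$-\frac32(m_A^2+m_B^2)m_C\phi_{,ij}N^{ij}$. Their sum is the corresponding
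term for a single body of mass $m_A+m_B$.

The first term grows as $c\to0$. It combines with the terms
$2rv_B^{ij}\phi_{,ij}$ of Eq.~(\ref{KAB}), applied to the ordered pairs $CA$
and $CB$. If $\mu$ and $\mathbf u$ are the reduced mass and relative velocity
of the binary, the internal motion gives
\begin{equation}
2m_CR\,\phi_{,ij}\Bigl(\mu u^{ij}-\frac{m_Am_B}c\,e^{ij}\Bigr)
=m_CR\,\phi_{,ij}\,\frac{d^2}{dt^2}\bigl(\mu c^2e^{ij}\bigr).
\end{equation}
This averages to zero over the inner orbit. The internal stress of the pair
thus drops out, as the strong equivalence principle requires.

\section{Concluding remarks}
\label{sec:concl}

We have extended the 4.5PN radiation reaction from two nonspinning bodies to
any number. Our conclusions are the following.
\begin{itemize}
\item The reactive terms at 2.5PN, 3.5PN and 4.5PN order follow from the
algebraic Lagrangian (\ref{LRR}) or the Hamiltonian (\ref{HRR}). The latter
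can be added directly to the closed-form Hamiltonian of Ref.~\cite{HSB}.
\item At most three bodies couple jointly to the reaction potentials at this
order. Apart from products of pair potentials, their coupling in
Eq.~(\ref{LRR}) is described by the single rational function (\ref{kappa}).
\item For three or more bodies, the ten balance equations do not determine the
reaction up to gauge at any of these orders.
\end{itemize}

The derivation has the usual status of a formal PN calculation with point
masses, and it rests on the two published inputs stated in Sec.~\ref{sec:RR}.
The conservative 3PN and 4PN terms and the 4PN tail \cite{BD88} do not mix
with the terms found here, and must be added separately. Our reactive gauge
may differ from that of BFT by a 4.5PN worldline shift. We have not computed
the values of the twelve GII parameters that correspond to it for $N=2$.

\appendix

\section{The three-body integral}
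\label{app:W}

Green's identity gives
\begin{equation}
\label{Green}
\frac1\pi\,\phi_{,ij}\int d^3x\,UW_{ij}
=-4\phi_{,ij}\sum_Cm_CZ_{ij}(\by_C),\qquad
\Delta Z_{ij}=W_{\langle ij\rangle}.
\end{equation}
The finite-part prescription selects the solution $Z_{ij}$ whose expansion at
infinity contains no harmonic polynomial.

For a pair $A\ne B$ put $a=r_B$, $b=r_A$, $c=r_{AB}$ and $s=a+b+c$. We use
the function \cite{BFP}
\begin{equation}
f=\tfrac16\bigl[(a^2+b^2-c^2)(\ln s-\tfrac13)+c(a+b)-ab\bigr].
\end{equation}
It satisfies $\Delta f=2\ln s$, while $\Delta\ln s=1/(ab)$. Both relations can
be checked from
\[
\Delta=\partial_a^2+\frac2a\partial_a+\partial_b^2+\frac2b\partial_b
+\frac{a^2+b^2-c^2}{ab}\,\partial_a\partial_b .
\]
For the self-terms, let $\bn_A=(\bx-\by_A)/r_A$ and note that
$\Delta^2\hat n_A^{ij}=24\,\hat n_A^{ij}/r_A^4$. It follows that
\begin{equation}
\label{Z}
Z_{ij}=\frac12\sum_A\sum_{B\ne A}m_Am_BF_{ij}
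+\frac1{24}\sum_Am_A^2\,\hat n_A^{ij},\qquad
F_{ij}=\partial_A^{\langle i}\partial_B^{j\rangle}f ,
\end{equation}
provided that $F_{ij}$ has the required behavior at infinity.

Let $\be_a=\bn_B$, $\be_b=\bn_A$ and $\be_c=\bn_{AB}$. The chain rule gives
\begin{equation}
F_{ij}=f_{ab}\,e_a^{\langle i}e_b^{j\rangle}
+f_{bc}\,e_b^{\langle i}e_c^{j\rangle}
-f_{ac}\,e_a^{\langle i}e_c^{j\rangle}
+\Bigl(\frac{f_c}c-f_{cc}\Bigr)\hat e_c^{ij},
\end{equation}
where subscripts on $f$ denote partial derivatives. The logarithms cancel:
\begin{equation}
\begin{gathered}
6f_{ab}=\frac{2ab}{s^2},\qquad
6f_{ac}=\frac{2a(s+b)}{s^2},\qquad
6f_{bc}=\frac{2b(s+a)}{s^2},\\
6\Bigl(\frac{f_c}c-f_{cc}\Bigr)
=\frac{2(a+b)}c+\frac{2c}s-\frac{2ab}{cs}-\frac{2ab}{s^2}.
\end{gathered}
\end{equation}
Solving $a\be_a=b\be_b+c\be_c$ for each vector in turn and taking its tensor
square eliminates the mixed products. This yields
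\begin{equation}
\label{F}
6F_{ij}=\frac{a^2(s-2b)}{cs^2}\,\hat e_a^{ij}
+\frac{b^2(s-2a)}{cs^2}\,\hat e_b^{ij}
+\Bigl[\frac{2(a+b)}c-\frac cs-\frac{2ab}{cs}-\frac{2ab}{s^2}\Bigr]
\hat e_c^{ij}.
\end{equation}

Let $R\mathbf N=\bx-\frac12(\by_A+\by_B)$. Equation~(\ref{F}) has the limits
\begin{subequations}
\label{Flim}
\begin{align}
F_{ij}&\to\tfrac13\hat e_c^{ij} &&(\bx\to\by_A\ \text{or}\ \by_B),\\
F_{ij}&=\frac R{2c}\,\hat e_c^{ij}+\tfrac1{12}\hat N^{ij}+O(c/R)
 &&(R\to\infty).
\end{align}
\end{subequations}
The second contains no harmonic polynomial, so Eq.~(\ref{Z}) is the required
solution.

We now insert Eq.~(\ref{Z}) in Eq.~(\ref{Green}). The self-term of $Z_{ij}$
at its own body averages to zero. Terms involving two distinct bodies have
the coefficient $-4(\frac13+\frac1{24})=-\frac32$. For three distinct bodies,
we add $6F_{ij}$ over the three choices of the vertex at which it is
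evaluated. The coefficient of $\hat n_{AB}^{ij}$ in this sum is
$\kappa_{AB|C}$ of Eq.~(\ref{kappa}). Each side occurs twice in the sum over
ordered triples, and so
\begin{equation}
\label{Wres}
\frac1\pi\,\phi_{,ij}\int d^3x\,UW_{ij}
=-\phi_{,ij}\sum_A\sum_{B\ne A}m_Am_B\,n_{AB}^{ij}
\Bigl(\tfrac32m_A+\tfrac13\sum_{C\ne A,B}m_C\,\kappa_{AB|C}\Bigr).
\end{equation}

\section{The transformation to ADM coordinates}
\label{app:ADM}

The transformation is that of Damour and Sch\"afer \cite{DS85}. We derive the
form needed here. Write the ADM coordinates as $t+\xi^0$ and $x^i+\xi^i$, and
define
\[
X=\sum_Bm_Br_B,\qquad X_i=\sum_Bm_Bv_B^ir_B,\qquad
Y=\sum_Bm_Br_B^3,\qquad P=P_{ii}.
\]
At leading order, $g_{0i}=-4U_i$ in harmonic coordinates and
$g_{0i}=-4U_i-\frac12\dot X_{,i}$ in ADM coordinates. Hence
$\xi^0=-\frac12\dot X$.

Through 2PN order, the harmonic spatial metric is $4P_{ij}$ plus a multiple
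of $\delta_{ij}$. The ADM condition
$\partial_j(g_{ij}-\frac13\delta_{ij}g_{kk})=0$ therefore requires
\begin{equation}
\Delta\xi^i+\tfrac13\xi^j{}_{,ji}=-4\dot U_i-\tfrac43P_{,i}.
\end{equation}
Taking the divergence gives $\xi^j{}_{,j}=\frac32\ddot X-P$, and then
\begin{equation}
\xi^i=-2\dot X_i-\tfrac1{24}\ddot Y_{,i}-\partial_i\Delta^{-1}P .
\end{equation}
No regular homogeneous solution is added, so that the two asymptotic frames
coincide. Since $P=U_{ii}+\frac14U^2-\frac12\Phi$,
\begin{equation}
\Delta^{-1}P=\sum_Bm_B\Bigl[\bigl(\tfrac12v_B^2-\tfrac14U_B\bigr)r_B
+\tfrac14m_B\ln r_B+\tfrac14\sum_{C\ne B}m_C\ln(r_B+r_C+r_{BC})\Bigr].
\end{equation}
The time derivatives are
\begin{subequations}
\begin{align}
\dot X_i&=\sum_Bm_B\bigl[r_Ba_B^i-(n_Bv_B)v_B^i\bigr],\\
\ddot Y_{,i}&=3\sum_Bm_B\Bigl\{\bigl[v_B^2-(n_Bv_B)^2-r_B(n_Ba_B)\bigr]n_B^i
+2(n_Bv_B)v_B^i-r_Ba_B^i\Bigr\}.
\end{align}
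\end{subequations}
At equal values of the two time coordinates, the worldlines differ by
$\delta_A^i=(v_A^i\xi^0-\xi^i)_A$. The self-terms again average to zero, and
the remaining terms give Eq.~(\ref{delta}).

For $N=2$, the velocity-independent part of $\boldsymbol\delta_1$ reduces to
$m_2(7m_1+m_2)\bn/(4r)$, as in the known two-body transformation.

\end{document}
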